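\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rev}{rev}

\title{A short proof that asymptotically half of binary words\\ are shuffle squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Post proved that the fraction of binary words of length $2n$ that split
into two identical subsequences is $\frac12-o(n^{-1/15})$. We give a short,
self-contained proof, which also improves the error term to
$\exp(-\Omega(n^{1/3}))$. A separate argument shows that the error is at least
$\exp(-O(n^{3/5}))$. So it decays neither polynomially nor exponentially, which
answers a question of He and Post.
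\end{abstract}

\section{Introduction}

A word is a \emph{shuffle square} if it can be partitioned into two identical
subsequences \cite{HRS}. Let $\cS_2(n)$ be the set of binary shuffle squares of
length $2n$. Every shuffle square is \emph{even}, meaning that each letter occurs
an even number of times. For $n\ge1$, exactly half of the binary words of length
$2n$ are even. Hence
\[
  \eta_n=\frac12-\frac{|\cS_2(n)|}{2^{2n}}
\]
is the probability that a uniformly random word of length $2n$ is even but is not
a shuffle square.

\paragraph{Previous results.}
He, Huang, Nam and Thaper \cite{HHNT} proved that $|\cS_2(n)|\ge\binom{2n}{n}$
and conjectured that $\eta_n\to0$. He and Post \cite{HP} proved the conjecture in
the form $\eta_n=o(n^{-1/15})$, and asked whether the true decay is polynomial or
exponential. To our knowledge, theirs is the only previous proof and the best
previous bound.

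\paragraph{What is new.}
Our main contribution is a much shorter proof of the He--Post theorem, in the
following stronger form.

\begin{theorem}\label{thm:main}
We have $\eta_n=O(e^{-cn^{1/3}})$ for some $c>0$. In particular,
$|\cS_2(n)|=\bigl(\frac12-o(n^{-1/15})\bigr)2^{2n}$.
\end{theorem}

The idea is as follows. Three quarters of the prefixes of a random word split into
two subsequences that agree except for a bounded overhang, called a buffer. The
same holds for suffixes. By the pigeonhole principle, some occurrence of a fixed
long word $0101\cdots0$ has such a prefix on its left and such a suffix on its
right. This alternating word absorbs both buffers.

The last section, which is not needed for Theorem~\ref{thm:main}, completes the
answer to the question of He and Post.

\begin{theorem}\label{thm:lower}
For all large $n$ we have $\eta_n\ge\exp(-O(n^{3/5}))$.
\end{theorem}

\paragraph{Relation to earlier work.}
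The queue description of shuffle squares appears in \cite{BS}, and the greedy rule
is from \cite{HHNT}. From \cite{HP} we take the quantity $Y$ defined below, the
plan of reading the word from both ends, and the idea of obtaining negative drift
by matching some of the $1$'s that lie between $0$'s. Deducing return-time bounds
from drift is a standard method \cite{Hajek}. We replace both halves of the proof
in \cite{HP}.
\begin{itemize}
\item The alternating word and the pigeonhole principle replace the pointwise
estimates for the greedy algorithm and the analysis of the set of all buffers
\cite[Lemma~2.3 and Section~3]{HP}.
\item One explicit move (Lemma~\ref{lem:move}), made at the better of two cut
points, replaces the three-phase algorithm and its moment computations
\cite[Section~4]{HP}. From a buffer of length $k$, that algorithm gains a
constant, which has to be weighed carefully against the variance. Our move gains
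order $\sqrt k$, so crude estimates suffice.
\end{itemize}

\paragraph{Tools.}
We use no result from the papers above. We use the central limit theorem and two
textbook inequalities. Throughout, $c$ denotes a positive constant that may change
from line to line.
\begin{itemize}
\item \emph{Chernoff.} Fix $\gamma>0$ and a distribution with exponential tails.
A sum of at most $k$ independent samples is within $\gamma k$ of its mean with
probability $1-O(e^{-ck})$.
\item \emph{Azuma.} A sum of at most $N$ martingale differences, each in $[-1,1]$,
exceeds $z>0$ in absolute value with probability at most $2e^{-z^2/(2N)}$.
\end{itemize}

\section{Buffers}

Read a word from left to right while keeping a queue of letters, the
\emph{buffer}. Each letter read is either \emph{pushed} onto the end of the buffer
or used to \emph{pop} (delete) the first letter of the buffer. A pop is allowed
only if the two letters are equal. Write $w\xrightarrow{x}w'$ if some way of
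reading $x$ turns the buffer $w$ into $w'$, and let $\epsilon$ be the empty word.

A word $x$ is a shuffle square if and only if $\epsilon\xrightarrow{x}\epsilon$.
Indeed, in such a reading the pushes and the pops spell the same word. Conversely,
given two identical subsequences partitioning $x$, push at the earlier and pop at
the later of their $i$th letters, for each $i$. Note also that shuffle squares are
closed under concatenation and under the reversal $x\mapsto\rev(x)$.

Call a buffer \emph{simple} if it is $0^a1^b$ or $1^a0^b$ with $a,b\ge0$. The
\emph{greedy} rule, which pops whenever it can, keeps a simple buffer simple. So
we may define
\[
  Y(x)=\min\{|w| : w\text{ is simple and }\epsilon\xrightarrow{x}w\},
\]
and appending a letter to $x$ increases $Y(x)$ by at most $1$.

\begin{lemma}[Alternating words absorb]\label{lem:absorb}
Let $u$ be an alternating word of length at least $2(C+1)^2$. If $Y(x)\le C$,
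$Y(\rev(y))\le C$ and $xuy$ is even, then $xuy$ is a shuffle square.
\end{lemma}

\begin{proof}
Start from a nonempty simple buffer of length at most $C$, say $0^a1^b$ with
$a\ge1$, and read an alternating word greedily. The $a$th zero arrives within $2a$
letters. At that moment the buffer is $1^j$ with $j\le a+b\le C$, and the next
letter is $1$. If $j\ge1$, the next $2j-1$ letters $(10)^{j-1}1$ turn the buffer
into $0^{j-1}$, and the next letter is $0$. Continuing in this way, we empty the
buffer after a total of at most $2a+j^2<(C+1)^2$ letters.

Apply this from both ends of $u$. We obtain $u=u'vu''$, where $xu'$ and $u''y$ are
shuffle squares. The word $v$ is then even and alternating, so it is $(01)^{2i}$
or $(10)^{2i}$ for some $i\ge0$. Thus $xuy$ is a concatenation of three shuffle
squares.
\end{proof}

We need just one non-greedy move. Write $[g]$ for the \emph{block} $1^g0$, and
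$t^+$ for $\max(t,0)$.

\begin{lemma}[The move]\label{lem:move}
Let $h,g_1,\dots,g_{2r}$ be nonnegative integers with
\begin{equation}\label{eq:feasible}
  \sum_{j=1}^r(g_j-g_{r+j})^+\;\le\; h\;\le\;\sum_{j=1}^r g_j .
\end{equation}
Then reading $[g_1]\cdots[g_{2r}]$ can turn the buffer $1^h$ into $1^{h'}$, where
$h'=h-\sum_{j=1}^r g_j+\sum_{j=1}^r g_{r+j}$.
\end{lemma}

\begin{proof}
By \eqref{eq:feasible} there are integers $0\le z_j\le\min(g_j,g_{r+j})$ with
$\sum_{j=1}^r(g_j-z_j)=h$. Then
\[
  1^h\xrightarrow{\;[g_1]\cdots[g_r]\;}[z_1]\cdots[z_r]
     \xrightarrow{\;[g_{r+1}]\cdots[g_{2r}]\;}1^{h'} .
\]
In the first step, the block $[g_j]$ pops $g_j-z_j$ ones and pushes $[z_j]$. In
the second, the block $[g_{r+j}]$ pushes $g_{r+j}-z_j$ ones and pops $[z_j]$.
\end{proof}

\section{Most prefixes have a short buffer}

In this section $s=s_1s_2\cdots$ is an infinite sequence of independent uniform
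bits.

\begin{lemma}[Drift]\label{lem:drift}
There are constants $\lambda>0$, $\rho\in(0,1)$ and $K\in\mathbb N$ with the
following property. For every simple buffer $w$ of length $k>K$, there are a
stopping time $T\le10k$ and a simple buffer $w'$, determined by $s_1\cdots s_T$,
such that
\[
  w\xrightarrow{s_1\cdots s_T}w'
  \qquad\text{and}\qquad
  \E\, e^{\lambda\sqrt{|w'|}}\le\rho\, e^{\lambda\sqrt k}.
\]
\end{lemma}

\begin{proof}
By symmetry let $w=0^a1^b$. Write $s=[f_1]\cdots[f_a]\,[g_1][g_2]\cdots$. The
$f_i$ and $g_j$ are independent, and each equals $t\ge0$ with probability
$2^{-t-1}$. They have mean $1$ and variance $2$. Reading the first $a$ blocks
greedily turns $w$ into $1^h$, where $h=k+\sum_{i\le a}(f_i-1)$.

We now choose between two values of $r$ in Lemma~\ref{lem:move}. Put
\[
  p=\lfloor1.2k\rfloor,\qquad q=\lfloor1.4k\rfloor,\qquad
  D=\sum_{p<j\le q}(g_j-1),\qquad
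  r=\begin{cases}q&\text{if }D>0,\\ p&\text{if }D\le0.\end{cases}
\]
Since $q\le2p$, the value of $r$ is known by the end of the first $a+2r$ blocks.
Say that we \emph{succeed} if these blocks have total length at most $10k$ and
\eqref{eq:feasible} holds. In that case let $T$ be their total length and let
$w'=1^{h'}$. Otherwise let $T=10k$, and obtain $w'$ from $w$ by reading all of
$s_1\cdots s_T$ greedily, so that $|w'|\le11k$. Then $T$ is a stopping time and
$s_1\cdots s_T$ determines $w'$.

\emph{Failure is rare.} We have
$\E(g_1-g_2)^+=1-\E\min(g_1,g_2)=1-\sum_{t\ge1}4^{-t}=\frac23$. So for each fixed
$r\in\{p,q\}$, the three terms of \eqref{eq:feasible} have means
\[
  \tfrac23r\le\tfrac{14}{15}k,\qquad k,\qquad r\ge1.2k-1 .
\]
The total length of $a+2r\le4k$ blocks has mean at most $8k$. By the Chernoff
bound, applied to both values of $r$, we fail with probability $O(e^{-ck})$.

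\emph{The choice of $r$ gains $|D|$.} In the formula for $h'$, the terms with
$p<j\le q$ are subtracted if $D>0$ and added otherwise. Therefore
\[
  h'-k=R-|D|,\qquad\text{where}\quad
  R=\sum_{i\le a}(f_i-1)-\sum_{j\le p}(g_j-1)+\sum_{q<j\le2r}(g_j-1).
\]
Given $D$, the variable $R$ is a sum of at most $4k$ independent terms, each
distributed as $g_1-1$ or $1-g_1$. For small $\theta$ we have
$\E e^{\pm\theta(g_1-1)}=1+\theta^2+O(\theta^3)\le e^{2\theta^2}$. Fix $\lambda>0$
and take $\theta=\lambda/(2\sqrt k)$. Then $\E[e^{\theta R}\mid D]\le e^{2\lambda^2}$
for large $k$. On success, concavity gives
$\lambda(\sqrt{h'}-\sqrt k)\le\theta(h'-k)$. Hence
\[
  \E\, e^{\lambda(\sqrt{|w'|}-\sqrt k)}
  \le e^{2\lambda^2}\,\E\, e^{-\lambda|D|/(2\sqrt k)}
     +O\bigl(e^{-ck+\lambda\sqrt{11k}}\bigr),
\]
uniformly in $w$. As $k\to\infty$, the central limit theorem shows that the right
side tends to $\phi(\lambda)=e^{2\lambda^2}\E e^{-\lambda|Z|}$, where
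$Z\sim N(0,\frac1{10})$. Since $\phi(0)=1$ and $\phi'(0)=-\E|Z|<0$, we can choose
$\lambda>0$ and $\rho$ with $\phi(\lambda)<\rho<1$. Now take $K$ large.
\end{proof}

Write $Y_t=Y(s_1\cdots s_t)$.

\begin{lemma}\label{lem:most}
There are constants $C\in\mathbb N$ and $\delta>0$ such that, for every $N\ge1$,
\[
  \PP\bigl(\#\{0\le t<N: Y_t>C\}\ge N/4\bigr)\le e^{-\delta N^{1/3}/8}.
\]
\end{lemma}

\begin{proof}
Let $0=\sigma_0<\sigma_1<\cdots$ be the times $t$ with $Y_t\le K$. Put
$\tau_i=\sigma_{i+1}-\sigma_i$, and let $\F_i$ be the history up to the stopping
time $\sigma_i$.

\emph{Each gap is short.} Condition on $\F_i$. At time $\sigma_i+1$ we can have a
simple buffer of length $k_0\le K+1$. The letters after a stopping time are again
independent and uniform, so we may apply Lemma~\ref{lem:drift} repeatedly. This
gives simple buffers of lengths $k_0,k_1,\dots$, and we stop at the first index
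$J$ with $k_J\le K$. Then $\tau_i\le1+10\sum_{j<J}k_j$. By induction on $j$,
\[
  \E\bigl[e^{\lambda\sqrt{k_j}}\,\mathbf 1_{j<J}\bigm|\F_i\bigr]\le A\rho^j,
  \qquad\text{where }A=e^{\lambda\sqrt{K+1}}.
\]
If $\tau_i>1+10m^3$ for an integer $m\ge1$, then either $J>m$ or $k_j>m^2$ for
some $j<J$. So Markov's inequality gives
\[
  \PP(\tau_i>1+10m^3\mid\F_i)\le A\rho^m+\sum_{j\ge0}A\rho^je^{-\lambda m}
  =O(e^{-cm}).
\]
Hence all $\sigma_i$ are almost surely finite, and there are constants $\delta>0$
and $L\in\mathbb N$ such that, for all $i$,
\begin{equation}\label{eq:tail}
  \E\bigl[\tau_i\,e^{\delta\tau_i^{1/3}}\,\mathbf 1_{\tau_i>L}\bigm|\F_i\bigr]
  \le\tfrac18 .
\end{equation}

\emph{Long gaps cover few positions.} Let $C=K+L$. If $\sigma_i\le t<\sigma_{i+1}$
and $Y_t>C$, then $\tau_i>L$. So the count in the lemma is at most
$\sum_{i<N}X_i$, where $X_i=\min(\tau_i,N)\mathbf 1_{\tau_i>L}$. Put
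$\theta=\delta N^{-2/3}$, so that $\theta X_i\le\delta\tau_i^{1/3}$. By
\eqref{eq:tail} and the inequality $e^z\le1+ze^z$, we have
$\E[e^{\theta X_i}\mid\F_i]\le1+\theta/8$. Since $X_i$ is determined by
$\F_{i+1}$,
\[
  \PP\Bigl(\sum_{i<N}X_i\ge N/4\Bigr)\le e^{-\theta N/4}(1+\theta/8)^N
  \le e^{-\delta N^{1/3}/8}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $s$ be uniformly random of length $N=2n$, and take $C$ from
Lemma~\ref{lem:most}. Let $u=0101\cdots0$ be the alternating palindrome of length
$\ell=2(C+1)^2+1$, and put $\mu=2^{-\ell}N$. For $0\le t\le N-\ell$, let $I_t$ be
the indicator of the event $s_{t+1}\cdots s_{t+\ell}=u$.

Suppose that each $H_t\in\{0,1\}$ is determined by $s_1\cdots s_t$. As $t$ runs
through one residue class modulo $\ell$, the terms $H_t(I_t-2^{-\ell})$ are
martingale differences in $[-1,1]$. Apply Azuma's inequality to each class with
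$z=\mu/(10\ell)$. Since $\ell$ is a constant, with probability $1-O(e^{-cN})$ we
have
\begin{equation}\label{eq:azuma}
  \Bigl|\sum_tH_tI_t-2^{-\ell}\sum_tH_t\Bigr|\le\mu/10 .
\end{equation}
So with probability $1-O(e^{-cN^{1/3}})$ all three of the following hold.
\begin{enumerate}
\item There are at least $0.9\mu-1$ factorizations $s=xuy$. This follows from
\eqref{eq:azuma} with $H_t=1$.
\item At most $\mu/4+\mu/10=0.35\mu$ of them have $Y(x)>C$. This follows from
Lemma~\ref{lem:most} and \eqref{eq:azuma} with $H_t=\mathbf 1_{Y_t>C}$.
\item At most $0.35\mu$ of them have $Y(\rev(y))>C$. This is the previous
statement for $\rev(s)$.
\end{enumerate}
For large $N$ we have $0.9\mu-1>0.7\mu$, so some factorization has both $Y(x)\le C$
and $Y(\rev(y))\le C$. By Lemma~\ref{lem:absorb}, $s$ is then a shuffle square if
it is even. Hence $\eta_n=O(e^{-cn^{1/3}})$.\qed

\section{Proof of Theorem \ref{thm:lower}}

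Let $d(v)$ be the number of $0$'s in a word $v$ minus the number of $1$'s. For
large $N=2n$, put
\[
  m=\lceil N^{1/5}\rceil,\qquad M=\lceil N^{2/5}\rceil,\qquad k=3mM .
\]
Consider a word $1\,0^{k+1}y$ of length $N$ in which every prefix of $y$ has
$|d|\le m$. We claim that it is not a shuffle square.

No pop is possible while reading $1\,0^{k+1}$, so we start reading $y$ with a
buffer that has $d=k$. Divide any reading of $y$ into \emph{passes}: a pass starts
with a nonempty buffer $w$ and ends when the last letter of $w$ is popped. The
buffer can become empty only at the end of a pass. If a pass reads the factor $v$
of $y$ and ends with the buffer $w'$, then $v$ is a shuffle of $w$ and $w'$.
Therefore
\[
  |d(w')|=|d(v)-d(w)|\ge|d(w)|-2m
  \qquad\text{and}\qquad |v|\ge|w|\ge|d(w)| .
\]
After $j\le M$ passes the buffer thus has $|d|\ge k-2mj\ge mM$. So emptying it
takes more than $M$ passes, and the first $M$ of them read at least $mM^2\ge N$
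letters in total. Since $|y|<N$, the claim follows.

It remains to count even words of this form. Simple random walk $(S_t)$ from $0$
stays in $(-m,m)$ for $t$ steps with probability at least $\cos^t(\frac\pi{2m})$.
To see this, stop the martingale
$\cos(\frac{\pi S_t}{2m})/\cos^t(\frac\pi{2m})$ when $|S_t|=m$, where it vanishes,
and take expectations. Choose the first $N-k-3$ letters of $y$ so that all their
prefixes have $|d|<m$. Then choose the last letter to make $1\,0^{k+1}y$ even,
which is possible because $N$ is even. This gives
\[
  \eta_n\ge2^{-k-3}\cos^N\Bigl(\frac{\pi}{2m}\Bigr)
  =\exp\bigl(-O(k+N/m^2)\bigr)=\exp\bigl(-O(N^{3/5})\bigr),
\]
as required.\qed

\end{document}
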